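# Jack characters at integer parameter as matrix coefficients of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every positive integer $k$, we express the normalized Jack characters with parameter $k$ as diagonal matrix coefficients of irreducible representations of $S_{kn}$. The formula holds on permutations of minimal length in their conjugacy class, and we prove that no formula of this form holds on all permutations when $k\ge3$.

## 0. Introduction

In [Ha, St], Hanlon and Stanley studied the expansion of Jack polynomials in power sums. The coefficients, suitably normalized, are the Jack characters $\omega^\mu$. At parameter $\alpha=1$ they are the normalized characters of $S_n$. At $\alpha=2$ they are zonal spherical functions, that is, diagonal matrix coefficients of the Specht module $S^{2\mu}$ of $S_{2n}$ [M, VII.2]. A long-standing question asks for a similar interpretation at other parameters.

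One reason to ask is Haglund's positivity conjecture [H]. Its limit $q\to1$ says that $\omega^\mu$ is positive definite on $S_n$ whenever $\alpha$ is a positive integer. Yoo proved special cases [Y], and Anshelevich and Huang recently proved the case $\alpha=2$ using Gelfand pairs [AH].

Here we treat $\alpha=k$ for all positive integers $k$ and all partitions $\mu$. We replace each cell of $\mu$ by a row of $k$ cells, and let $S_n$ act on the resulting module $S^{k\mu}$ by moving one letter from each group of $k$. An explicit state on this module gives every value of $\omega^\mu$, provided each conjugacy class is represented by an element of minimal length (Theorem 1). This proviso can be removed if and only if $k\le2$ (Theorem 2).

**We do not prove Haglund's conjecture.** Theorem 2 shows that the construction that gives it for $k=2$ has no direct analogue for $k\ge3$.

The closest earlier work known to us is as follows. For $\mu=(1^n)$, Kimoto and Wakayama [KW] related spherical functions of the rectangle $(k^n)$ to the $\alpha$-determinant at $-1/k$. The tableau sum for power sums in Step 3 below is a Jack form of a formula of Neguț [N]. We give an elementary proof of it. Symmetrizing $k$ letters with consecutive contents is the fusion procedure of [KRS, C].

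Sections 1 and 2 contain the definitions and the statements. Section 3 explains the case of two cells, and Section 4 proves Theorem 1. Section 5 works out $\mu=(2,2)$ and proves Theorem 2. An appendix proves two classical identities.

## 1. Jack polynomials and Specht modules

### Definitions related to Jack polynomials

Fix an integer $k\ge1$. Let $P_\mu$ and $J_\mu=\sum_\rho\theta^\mu_\rho\,p_\rho$ be the monic and integral Jack polynomials with $\alpha=k$ [M, VI.10]. We write $[P_\mu]f$ for the coefficient of $P_\mu$ in $f$.

**The Jack character** of $\mu\vdash n$ at the cycle type $\rho\vdash n$ is
$$
\omega^\mu(\rho)=\frac{[P_\mu]\,p_\rho}{[P_\mu]\,p_1^n}
=\frac{z_\rho\,k^{\ell(\rho)-n}}{n!}\,\theta^\mu_\rho .
$$
We regard it as a class function on $S_n$.

**The Pieri rule.** Work in $m\ge n$ variables, and put $\tilde P_\nu=P_\nu/P_\nu(1^m)$ and $l_i=k\nu_i-i$. By [M, VI.6 and VI.10],
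$$
e_r\tilde P_\nu=\sum_I B_I(\nu)\,\tilde P_{\nu+1_I},
\qquad
B_I(\nu)=\prod_{i\in I,\ j\notin I}\frac{l_i-l_j+1}{l_i-l_j}.
\tag{1}
$$
The sum is over the $r$-subsets $I\subset\{1,\dots,m\}$ for which $\nu+1_I$ is a partition.

**The weight** of a standard skew tableau $T=(\nu^0\subset\nu^1\subset\dots\subset\nu^r)$ is the product $W(T)$ of the coefficients (1) for its $r$ one-cell steps. It is positive, because each factor has the form $(d+1)/d$ with an integer $d\ne0,-1$. For straight shapes,
$$
\sum_{T\in\mathrm{SYT}(\mu)}W(T)=[\tilde P_\mu]\,p_1^n .
$$
Let $\mathbb P(T)$ be the probability on $\mathrm{SYT}(\mu)$ proportional to $W(T)$. It does not depend on $m$.

**The $k$-content** of the $a$-th cell $(i,j)$ of $T$ is $c_a=k(j-1)-(i-1)$. We abbreviate
$$
u_a=c_{a+1}-c_a-k+1 .
$$

### Definitions related to Specht modules

The Specht module $S^\eta$ of a straight or skew shape $\eta$ has Young's orthonormal basis $v_U$, indexed by standard tableaux [OV]. Let $\mathrm{ct}(i,j)=j-i$, and let $\mathrm{ct}_U(a)$ be the content of the cell of $U$ that contains $a$. With $s_a=(a,a+1)$ and $\delta=\mathrm{ct}_U(a+1)-\mathrm{ct}_U(a)$,
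$$
s_av_U=\delta^{-1}v_U+\sqrt{1-\delta^{-2}}\;v_{s_aU}.
\tag{2}
$$

**The antisymmetrizer** of a set $M$ of letters is $A_M=\sum_{g\in S_M}\operatorname{sgn}(g)\,g$.

The sign representation occurs once in $S^\eta$ if $\eta$ is a vertical strip, and does not occur otherwise. If $\eta$ is a vertical strip with $r$ cells, then
$$
\langle v_U,A_{\{1,\dots,r\}}v_U\rangle
=\prod_{a<b}\Big(1+\frac1{\mathrm{ct}_U(a)-\mathrm{ct}_U(b)}\Big)>0 .
\tag{3}
$$
For distinct numbers $y_1,\dots,y_r$ we also have
$$
\sum_{\pi\in S_r}\ \prod_{a<b}\Big(1+\frac1{y_{\pi(a)}-y_{\pi(b)}}\Big)=r! .
\tag{4}
$$
Both identities are proved in the appendix.

Suppose the $y_a$ are the contents, or the $k$-contents, of a vertical strip. Then only the standard orderings of the cells contribute to (4). Indeed, any other ordering lists some cell before the cell directly above it, and this pair gives the factor $0$.

## 2. Stretched tableaux

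Divide $\{1,\dots,kn\}$ into $n$ consecutive **blocks** of $k$ letters. Let $K=S_k\times\dots\times S_k$ be the subgroup that preserves each block.

**Marked letters.** Mark one letter in each block. For $\sigma\in S_n$, let $\hat\sigma\in S_{kn}$ permute the marked letters according to $\sigma$ and fix the others. We extend this map linearly to $\mathbb C S_n$.

**Stretching.** Let $k\mu=(k\mu_1,k\mu_2,\dots)$. For $T\in\mathrm{SYT}(\mu)$, replace the cell containing $a$ by $k$ adjacent cells in the same row, filled with the $a$-th block. The result is a standard tableau $kT$ of shape $k\mu$. Its $a$-th block has contents
$$
c_a,\ c_a+1,\ \dots,\ c_a+k-1 .
$$

By (2), the vector $v_{kT}$ is $K$-invariant. Hence
$$
\langle h\rangle_T=\langle v_{kT},\hat h\,v_{kT}\rangle,\qquad h\in\mathbb C S_n,
$$
does not depend on which letters are marked. We define
$$
\varphi_\mu(h)=\sum_{T\in\mathrm{SYT}(\mu)}\mathbb P(T)\,\langle h\rangle_T .
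$$
This is a state: $\varphi_\mu(1)=1$ and $\varphi_\mu(h^*h)\ge0$.

### Main results

A permutation has minimal length in its conjugacy class exactly when it is a product of distinct simple transpositions.

> **Theorem 1.** Let $k\ge1$ and $\mu\vdash n$.
>
> (i) If $\sigma\in S_n$ has minimal length in its conjugacy class, then
> $$\omega^\mu(\sigma)=\sum_{T\in\mathrm{SYT}(\mu)}\mathbb P(T)\,\langle v_{kT},\hat\sigma\,v_{kT}\rangle .$$
>
> (ii) If $\{1,\dots,n\}$ is divided into intervals $M_1,\dots,M_d$ of sizes $\beta_1,\dots,\beta_d$, then
> $$\frac{[P_\mu]\,e_{\beta_1}\cdots e_{\beta_d}}{[P_\mu]\,p_1^n}=\varphi_\mu\Big(\prod_{i=1}^d\frac{A_{M_i}}{\beta_i!}\Big).$$

> **Theorem 2.** The following holds if and only if $k\le2$. For every $n$ and every $\mu\vdash n$, the function $\omega^\mu$ is, on all of $S_n$, a convex combination of functions $\sigma\mapsto\langle v,\hat\sigma v\rangle$ with $K$-invariant unit vectors $v\in S^{k\mu}$.

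## 3. The matrix coefficient formula: Motivation

Add two cells to $\nu$, first in row $i$ and then in row $j\ne i$. Put $d=l_i-l_j$, which is the difference of their $k$-contents. By (1), the weight of this path is
$$
B_{\{i,j\}}(\nu)\cdot\frac{d+1}{d}\cdot\frac{d+k-1}{d+k}.
$$

In the stretched tableau, the two blocks meet at letters whose contents differ by $-(d+k-1)$. By (2), the diagonal entry of the antisymmetrizer of these two letters is
$$
1+\frac1{d+k-1}=\frac{d+k}{d+k-1}.
$$
This cancels the last factor of the weight. The two orders of the cells then contribute $(d+1)/d$ and $(d-1)/d$, and the total is $2B_{\{i,j\}}(\nu)$, as the Pieri rule for $e_2$ requires.

With three or more blocks and $k\geq2$, the marked letters cannot all be adjacent. We will show that the diagonal entry nevertheless factors over pairs of blocks.

## 4. The matrix coefficient formula: Proof

Throughout, $T=(\varnothing=\nu^0\subset\dots\subset\nu^n=\mu)$.

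### Step 1. Diagonal entries

**Lemma 1.** (a) If $\sigma$ is a product of the distinct transpositions $s_a$, $a\in D$, in any order, then
$$\langle\sigma\rangle_T=\prod_{a\in D}u_a^{-1}.$$
(b) For disjoint intervals $M_i$, we have $\langle\prod_iA_{M_i}\rangle_T=\prod_i\langle A_{M_i}\rangle_T$.

*Proof.* Let $\Pi_a$ be the orthogonal projection onto the span of those $v_U$ whose first $ka$ entries fill $k\nu^a$. It commutes with $S_{ka}\times S_{kn-ka}$. Each shape $k\nu^a/k\nu^{a-1}$ lies in a single row, so $\Pi_1\cdots\Pi_n$ is the projection onto $v_{kT}$.

In both (a) and (b), a given $\Pi_a$ commutes with all but at most one factor of the product. It also fixes $v_{kT}$. We can therefore insert it between any two consecutive factors, by moving it in from one end or the other. After inserting all the $\Pi_a$, the diagonal entry of the product becomes the product of the diagonal entries.

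To evaluate $\langle s_a\rangle_T$, mark the letters $ka$ and $ka+1$. Then (2) gives $u_a^{-1}$. ∎

**Lemma 2.** Let $M=\{p+1,\dots,p+r\}$. If the cells of $T$ with entries in $M$ lie in distinct rows, then
$$
\langle A_M\rangle_T=\prod_{\substack{a<b\\ a,b\in M}}\frac{c_a-c_b+k}{c_a-c_b+k-1}.
\tag{5}
$$
Otherwise $\langle A_M\rangle_T=0$.

*Proof.* We use induction on $r$. The case $r=1$ is clear.

In block $p+r$, mark the first letter $z$. Its content is $c=c_{p+r}$. Let $N$ be the set of marked letters in blocks $p+1,\dots,p+r-1$. Put $\kappa=k\nu^{p+r-1}$, and let $\kappa^+$ be $\kappa$ together with the cell of $z$.

All permutations involved lie in $S_z$. We may therefore work in $S^{\kappa^+}$, with the basis vector $v$ given by the first $z$ entries of $kT$. Let $E$ be the orthogonal projection onto $S^\kappa\subset S^{\kappa^+}$. Then $Ev=v$.

For a skew shape $\eta=\kappa/\lambda$ with $r-1$ cells, let $Q_\eta$ be the projection of $S^\kappa$ onto its $\lambda$-isotypic part under the symmetric group of $\{1,\dots,z-1\}\setminus N$. We claim that, on $S^\kappa$,
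$$
A_N=\sum_\eta A_NQ_\eta,
\qquad
EA_{N\cup\{z\}}E=\sum_\eta f(\eta)\,A_NQ_\eta ,
\tag{6}
$$
where both sums are over vertical strips $\eta$, and
$$
f(\eta)=\prod_{x\in\eta}\Big(1-\frac1{c-\mathrm{ct}(x)}\Big).
$$
The denominators are nonzero. Every $x\in\eta$ ends a row of $\kappa$, and a cell of $\kappa$ on the diagonal of an addable cell never does.

To prove (6), conjugate by an element of $S_{z-1}$ so that $N$ consists of the $r-1$ letters just before $z$. This conjugation preserves $E$. The image of $Q_\eta$ is now $S^\lambda\otimes S^\eta$, and both $A_N$ and $X=EA_{N\cup\{z\}}E$ act on the second factor.

For $g\in S_N$ we have $gX=Xg=\operatorname{sgn}(g)X$. Hence $X$ and $A_N$ both vanish on $S^\eta$ unless $\eta$ is a vertical strip. If it is one, then $X$ is a scalar multiple of $A_N$, and there are two cases.

- The cell of $z$ extends $\eta$ to a vertical strip. Comparing diagonal entries by (3) shows that the scalar is $f(\eta)$.
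- The cell of $z$ shares a row with a cell $x\in\eta$. Then $X=0$. Also $\mathrm{ct}(x)=c-1$, so $f(\eta)=0$.

This proves (6).

Now $v$ is $k\nu^p$-isotypic under $S_{kp}$, and the letters $1,\dots,kp$ lie outside $N$. By the branching rule, $Q_\eta v=0$ unless $\eta\subset\kappa/k\nu^p$.

The shape $\kappa/k\nu^p$ has at most $r-1$ nonempty rows. If it has fewer, it contains no vertical strip with $r-1$ cells, and $\langle A_M\rangle_T=0$. If it has exactly $r-1$, the only possible $\eta$ consists of the last cell of each of these rows. These cells have contents $c_a+k-1$, so (6) gives
$$
\langle A_M\rangle_T
=\langle A_{M\setminus\{p+r\}}\rangle_T
\prod_{a=p+1}^{p+r-1}\Big(1-\frac1{c-c_a-k+1}\Big).
\tag{7}
$$
If cell $p+r$ shares a row with cell $a$, then $c=c_a+k$ and the product vanishes. Otherwise (7) is the induction step for (5). ∎

By Lemmas 1 and 2, the diagonal entries associated with an interval depend only on the skew tableau that the interval occupies. We therefore use the notation $\langle\,\cdot\,\rangle_T$ for skew tableaux as well, with entries numbered from $1$. Write $A_r=A_{\{1,\dots,r\}}$.

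### Step 2. Elementary symmetric functions

Let $T$ be a standard tableau of the vertical strip $(\nu+1_I)/\nu$, where $|I|=r$. Applying the computation of Section 3 to each pair of its cells gives
$$
W(T)=B_I(\nu)\prod_{a<b}\frac{c_a-c_b+1}{c_a-c_b}\cdot\frac{c_a-c_b+k-1}{c_a-c_b+k}.
$$
Multiplying by (5), we obtain
$$
W(T)\,\langle A_r\rangle_T=B_I(\nu)\prod_{a<b}\Big(1+\frac1{c_a-c_b}\Big).
\tag{8}
$$
By (4), the sum of (8) over $T$ is $r!\,B_I(\nu)$. Shapes that are not vertical strips contribute $0$. Hence
$$
e_r\tilde P_\nu=\frac1{r!}\sum_T W(T)\,\langle A_r\rangle_T\,\tilde P_{\mathrm{sh}(T)} .
\tag{9}
$$
Here $T$ runs over all standard skew tableaux with $r$ cells and inner shape $\nu$, and $\mathrm{sh}(T)$ is the outer shape.

Apply (9) successively with $r=\beta_1,\dots,\beta_d$, starting from $\nu=\varnothing$. Using Lemma 1(b) and dividing by $[\tilde P_\mu]p_1^n$ proves Theorem 1(ii).

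### Step 3. Power sums

For $r\ge1$ and $s\ge0$, define a linear operator by
$$
Y_{r,s}\tilde P_\nu=\frac1{(r-1)!}\sum_T W(T)\,\langle A_r\rangle_T
\prod_{a=r}^{r+s-1}u_a^{-1}\ \tilde P_{\mathrm{sh}(T)},
$$
where $T$ has $r+s$ cells and inner shape $\nu$. Put $C_s=Y_{1,s-1}$. By (9), $Y_{r,0}$ is multiplication by $re_r$. We claim that
$$
Y_{r,s}+Y_{r+1,s-1}=C_s\circ e_r\qquad(r,s\ge1).
\tag{10}
$$

In all three operators, only terms whose first $r$ cells form a vertical strip contribute. Fix this strip, with row set $I$ and $k$-contents $y_1,\dots,y_r$. Fix also the remaining $s$ cells and their order. The weight of these $s$ steps and the product $\prod_{a=r+1}^{r+s-1}u_a^{-1}$ are common to all three operators, so we omit them. The right side of (10) then contributes $B_I(\nu)$.

Put
$$
y=c_{r+1}-k+1,\qquad F=\prod_{j=1}^r\Big(1-\frac1{y-y_j}\Big).
$$
As noted after (6), $y\ne y_j$ for all $j$. By (7), (8) and (4), the operator $Y_{r+1,s-1}$ contributes $B_I(\nu)F$.

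For $Y_{r,s}$, group the orderings of the strip by their last cell. By (8) and (4), its contribution is
$$
B_I(\nu)\sum_{i=1}^r\frac1{y-y_i}\prod_{j\ne i}\Big(1-\frac1{y_i-y_j}\Big)=B_I(\nu)(1-F).
$$
The equality is the partial fraction expansion of $F$ in $y$. This proves (10).

For $h\ge1$, the alternating sum of (10) over $r+s=h$ gives
$$
C_h=\sum_{r=1}^{h-1}(-1)^{r-1}\,C_{h-r}\circ e_r+(-1)^{h-1}h\,e_h .
$$
This is Newton's recursion. By induction, $C_h$ is multiplication by $p_h$.

### Step 4. Conclusion

Let $\sigma$ be a product of the distinct transpositions $s_a$, $a\in D$. Its cycles are supported on consecutive intervals, say of lengths $\rho_1,\dots,\rho_d$. Applying $C_{\rho_1},\dots,C_{\rho_d}$ in turn to the constant $1$ gives
$$
[\tilde P_\mu]\,p_{\rho_1}\cdots p_{\rho_d}
=\sum_{T\in\mathrm{SYT}(\mu)}W(T)\prod_{a\in D}u_a^{-1}.
$$
By Lemma 1(a), the product on the right is $\langle\sigma\rangle_T$. Dividing by $[\tilde P_\mu]p_1^n$ proves Theorem 1(i). ∎

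## 5. Example: The partition $(2,2)$

There are two standard tableaux. Let $T_1$ have first row $1,2$, and let $T_2$ have first row $1,3$.

| | $\mathbb P(T)$ | $(u_1,u_2,u_3)$ |
|---|---|---|
| $T_1$ | $\dfrac{k+2}{3(k+1)}$ | $(1,\,-2k,\,1)$ |
| $T_2$ | $\dfrac{2k+1}{3(k+1)}$ | $(-k,\,2,\,-k)$ |

Theorem 1 gives
$$
\omega(2,1,1)=\frac{k-1}{3k},\quad
\omega(2,2)=\frac{k^2+k+1}{3k^2},\quad
\omega(3,1)=-\frac1{2k},\quad
\omega(4)=\frac{1-k}{6k^2}.
\tag{11}
$$

### Independent check

The values (11) agree with the known expansion
$$
J_{(2,2)}=p_1^4+2(k-1)p_2p_1^2+(k^2+k+1)p_2^2-4k\,p_3p_1-k(k-1)p_4 .
$$

### Proof of Theorem 2

For $k=1$, average over an orthonormal basis of $S^\mu$. For $k=2$, take the unit vector of $S^{2\mu}$ fixed by the hyperoctahedral group. The coset type of $\hat\sigma$ is the cycle type of $\sigma$, so the assertion is the description of zonal spherical functions in [M, VII.2].

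Now let $k\ge3$ and $\mu=(2,2)$. By Schur–Weyl duality, the space $H$ of $K$-invariant vectors in $S^{(2k,2k)}$ is the space of $SL_2$-invariants in $(\mathrm{Sym}^k\mathbb C^2)^{\otimes4}$.

Let $x_{ab}$ be the compression to $H$ of the transposition of the marked letters of blocks $a$ and $b$. It is the average of the $k^2$ transpositions between these blocks. Suppose the two blocks have total spin $J\in\{0,\dots,k\}$, that is, shape $(k+J,k-J)$. The content sum of this shape, minus the contribution $k(k-1)$ from within the blocks, shows that
$$
x_{ab}=\frac{J(J+1)-k}{k^2}\in\Big[-\frac1k,\,1\Big].
$$

On $H$, complementary pairs of blocks have equal spin, so $x_{12}=x_{34}$. The compression of $\widehat{(12)(34)}$ is therefore $x_{12}x_{34}=x_{12}^2$. The same holds for the pairing $13|24$.

Suppose that a convex combination $\psi$ of vector states on $H$ gives $\omega^{(2,2)}$ on all of $S_4$. For $x=x_{12}$ and for $x=x_{13}$, (11) yields
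$$
\psi\big((1-x)(x+1/k)\big)
=\frac1k+\frac{(k-1)^2}{3k^2}-\frac{k^2+k+1}{3k^2}=0 .
$$
The operator $(1-x)(x+1/k)$ is positive semidefinite, and its kernel consists of the spins $0$ and $k$. Every vector that occurs in $\psi$ thus involves only these two spins, for both pairings. We show that such a vector must be zero.

In terms of the $2\times2$ determinants $[ab]$, the space $H$ consists of the forms of degree $k$ in $\xi=[12][34]$ and $\zeta=[13][24]$. Here $[14][23]=\zeta-\xi$.

For the pairing $12|34$, the spin $0$ line is spanned by $\xi^k$. The spin $k$ line is obtained by symmetrizing $\zeta^k$ over the first two blocks. It is spanned by
$$
L(\xi,\zeta)=\sum_{j=0}^k\binom kj^2\zeta^{k-j}(\zeta-\xi)^j
=\sum_{i=0}^k(-1)^i\binom ki\binom{2k-i}{k}\,\xi^i\zeta^{k-i}.
$$
For the pairing $13|24$, exchange $\xi$ and $\zeta$. A vector that occurs in $\psi$ can therefore be written in two ways,
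$$
a\,\xi^k+b\,L(\xi,\zeta)=a'\zeta^k+b'L(\zeta,\xi).
$$
Comparing the coefficients of $\xi\zeta^{k-1}$ and of $\xi^{k-1}\zeta$ gives
$$
|b|\binom{2k-1}{k}=|b'|(k+1),
\qquad
|b|(k+1)=|b'|\binom{2k-1}{k}.
$$
For $k\ge3$ we have $\binom{2k-1}{k}>k+1$. Hence $b=b'=0$, and then $a=a'=0$. This contradicts the assumption that the vector has norm $1$. ∎

### Remarks on positivity

Expanding power sums in Schur functions gives
$$
\omega^\mu=\sum_{\lambda\vdash n}\frac{[P_\mu]s_\lambda}{[P_\mu]p_1^n}\,\chi^\lambda .
$$
So $\omega^\mu$ is positive definite exactly when $[P_\mu]s_\lambda\ge0$ for all $\lambda$. By Jack duality, this is the Schur positivity of the Jack polynomial of shape $\mu'$ with parameter $1/k$, which is the limit $q\to1$ of Haglund's conjecture.

Theorem 1 provides a positive definite function that agrees with $\omega^\mu$ at some element of every conjugacy class. If that function were central, the conjecture at $q=1$ would follow. By Theorem 2, for $k\ge3$ no choice of $K$-invariant vectors in $S^{k\mu}$ achieves this for all $\mu$.

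## Appendix: Technical details

*Proof of (4).* The left side is symmetric in the $y_a$. Its product with the Vandermonde determinant is an antisymmetric polynomial, so the left side is a polynomial. Its degree is at most $0$, so it is constant. Scaling all the $y_a$ to infinity shows that the constant is $r!$. ∎

*Proof of (3).* Let $w=\sum_Uw_Uv_U$ be a real unit vector that spans the sign representation in $S^\eta$. The left side of (3) equals $r!\,w_U^2$.

Suppose that $U$ and $s_aU$ are both standard. By (2), the equation $s_aw=-w$ gives
$$
w_{s_aU}^2\,(1-\delta^{-1})=w_U^2\,(1+\delta^{-1}).
$$
The product on the right side of (3) satisfies the same relation. Any two standard tableaux of $\eta$ are connected by such moves, so $w_U^2$ is proportional to this product. By (4) and the remark after it, the products sum to $r!$, which fixes the constant.

Finally, every move has $|\delta|\ge2$, so no $w_U$ vanishes. ∎
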